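\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eb}{\overline{\mathbb{E}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\mtp}{\mathrm{MTP}_2}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\kl}{kl}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Nonparametric Estimation in High Dimensions\\under Total Positivity}
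\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Gaussian distribution on $\R^p$ with nonnegative partial correlations can be estimated consistently from $n$ observations when $\log p=o(n)$. We show that this threshold comes from total positivity ($\mtp$) and does not require a parametric model. In Kullback--Leibler loss per variable, the class of all $\mtp$ distributions on $\{0,1\}^p$ admits a uniformly consistent estimator if and only if $\log p=o(n)$. The same holds for $\mtp$ densities on $\R^p$ with bounded second moment and Fisher information per variable. Forward selection attains the threshold in time nearly quadratic in $p$. The reason is a sparsification theorem: every $\mtp$ distribution on $\{0,1\}^p$ is within divergence $\eps p$ of a Bayesian network whose in-degree depends only on $\eps$. We also show that logarithmic rates are unavoidable, and that under positive association alone the sample size must be exponential in $\sqrt p$.
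\end{abstract}

\section{Introduction}\label{sec-intro}

Suppose we observe $n$ independent copies of a random vector $X=(X_1,\dots,X_p)$ and wish to estimate its distribution, where $p$ may be far larger than $n$. A density or mass function $f$ is \emph{multivariate totally positive of order two} ($\mtp$) if
\begin{equation}\label{eq-mtp}
f(x)f(y)\le f(x\vee y)f(x\wedge y)\qquad\text{for all }x,y,
\end{equation}
where $\vee$ and $\wedge$ denote the coordinatewise maximum and minimum \citep{karlin1980}. In statistical physics \eqref{eq-mtp} is called the FKG lattice condition \citep{fkg1971}. It holds for every ferromagnetic Ising model, and it is preserved when variables are hidden or discretized. A Gaussian density satisfies it exactly when all partial correlations are nonnegative.

For Gaussian data, \eqref{eq-mtp} can take the place of a sparsity assumption. The constrained maximum likelihood estimator exists as soon as $n\ge2$ \citep{slawski2015,lauritzen2019}. \citet{soloff2020} proved that, when correlations are bounded away from one, its symmetrized Stein loss is $O(\sqrt{\log p/n})$, and that this rate is minimax optimal. \citet{pavez2022} obtained a similar upper bound for Laplacian precision matrices. Recovery of sparse Gaussian graphs under total positivity is treated by \citet{wang2020} and \citet{kelner2020}, and \citet{echave2026} use spectral sparsification to replace a dense estimate by a sparse one. All of these arguments work with the precision matrix.

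Much less is known for other distributions. \citet{lauritzen2021} study maximum likelihood for binary $\mtp$ distributions, and \citet{robeva2021} do so for log-concave $\mtp$ densities. \citet{hutter2020} establish nonparametric rates in dimension two. In high dimensions, \citet{bresler2018} learn ferromagnetic Ising models with latent variables, under bounds on the Markov blankets and the interaction strengths. Without such restrictions the problem looks hopeless: the $\mtp$ distributions on $\{0,1\}^p$ form a set of full dimension $2^p-1$, with interactions of all orders. We know of no earlier consistency result for this class with $n$ polynomial in $p$.

This paper shows that $\log p=o(n)$ is still enough. We measure error by the Kullback--Leibler divergence per variable, so the minimax risk over a class $\mathcal P$ of $p$-variate distributions is
\begin{equation}\label{eq-risk}
R_n(\mathcal P):=\inf_{\hat P}\,\sup_{P\in\mathcal P}\ \frac1p\,\E\KL(P\,\|\,\hat P).
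\end{equation}
For centered Gaussians this loss is one half of the normalized Stein loss of \citet{soloff2020}. In general it is the average excess logarithmic loss when the coordinates of a new observation are predicted one after another. The factor $1/p$ is needed even for product distributions.

We consider two classes. The first, $\cb_p$, consists of \emph{all} $\mtp$ distributions on $\{0,1\}^p$, including those without full support. The second, $\cf_p(\gamma)$ for $\gamma\ge1$, consists of all $\mtp$ densities $f$ on $\R^p$ such that $\sqrt f$ is weakly differentiable and
\[
\int\|x\|_2^2f(x)\,dx\le p,\qquad 4\int\|\nabla\sqrt f(x)\|_2^2\,dx\le\gamma p.
\]
The second quantity is the Fisher information, which for a Gaussian is the trace of the precision matrix. The proof of Theorem~1 of \citet{soloff2020} shows that this trace is at most $\gamma p$ for a standardized $\mtp$ Gaussian with correlations at most $1-1/\gamma$. Thus $\cf_p(\gamma)$ contains their model after standardization.

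Our main result, Theorem~\ref{thm-main}, shows that the minimax risk over both classes tends to zero when $\log p=o(n)$. Its structural counterpart, Theorem~\ref{thm-sparse}, says that every distribution in $\cb_p$ is close to a Bayesian network of bounded in-degree. Theorem~\ref{thm-greedy} turns this into a fast estimator with no tuning. Theorem~\ref{thm-lower} shows that the condition $\log p=o(n)$ is necessary and that the rate cannot be faster than logarithmic.

Section~\ref{sec-upper} states the positive results and Section~\ref{sec-lower} the negative ones. Section~\ref{sec-discussion} discusses consequences and open questions, and Section~\ref{sec-proofs} gives the proofs. Throughout, $p\ge2$, $[p]=\{1,\dots,p\}$, logarithms are natural, and $H$ is Shannon entropy. The letters $c$ and $C$ denote positive universal constants that may change from line to line.

\section{Kullback--Leibler Loss: Consistency and Sparsification}\label{sec-upper}

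We begin with the risk bound.

\begin{theorem}\label{thm-main}
For all $n\ge C\log p$ and $\gamma\ge1$,
\[
R_n(\cb_p)\le C\Big(\log\frac n{\log p}\Big)^{-c}
\qquad\text{and}\qquad
R_n(\cf_p(\gamma))\le C\gamma\Big(\log\frac n{\log p}\Big)^{-c}.
\]
The estimator attaining the second bound does not depend on $\gamma$.
\end{theorem}

In the binary case, \eqref{eq-mtp} is the only assumption. The conditional independence graph may be complete, and the interactions may have any order and any strength.

To explain why so large a class can be learned, fix an ordering $\pi$ of the variables and label them $X_1,\dots,X_p$ in that order. A Bayesian network with in-degree at most $D$ is a distribution of the form $\prod_j\nu_j(x_j\mid x_{T_j})$, where $T_j\subseteq[j-1]$ and $|T_j|\le D$. For $X\sim\mu$, the least divergence $\KL(\mu\|\nu)$ over such networks $\nu$ is
\[
\Gamma_D(\mu,\pi):=\sum_{j=1}^p\ \min_{T\subseteq[j-1],\,|T|\le D}H(X_j\mid X_T)\ -\ H(X).
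\]

\begin{theorem}\label{thm-sparse}
Let $0<\eps\le1/2$ and $D=\exp(\eps^{-C})$. For every $p$ and every $\mu\in\cb_p$, the average of $\Gamma_D(\mu,\pi)$ over all orderings $\pi$ is at most $\eps p$.
\end{theorem}

The in-degree $D$ does not depend on $p$. A single variable can certainly depend on many others, as the center of a ferromagnetic star does. The theorem says that, in a random order, few variables can do so at once.

Theorems~\ref{thm-main} and~\ref{thm-sparse} have a common proof. Following \citet{graham2006}, we generate $X$ one coordinate at a time from independent uniform variables. Once a small initial fraction of the coordinates is fixed, a typical later coordinate has bounded total influence. The junta theorem of \citet{friedgut1998} then makes it nearly a function of boundedly many of the uniforms. But the initial coordinates take exponentially many values, and each value could give a different function. The main work is to show that they act on a typical $X_j$ through one real number, and that this number can be read off from boundedly many other coordinates. For this we adapt an argument of \citet{razborov1992}, who used it to show that submodular complexity measures cannot prove strong lower bounds on formula size.

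Total positivity also makes the parent sets easy to find. Put $M=n/\log p$ and $s=\lfloor\frac14\log_2M\rfloor$. Order the variables uniformly at random, and for each $j$ do the following.
\begin{enumerate}[(i)]
\item Start from $\hat T_j=\emptyset$. Repeat $\min(s,j-1)$ times: add to $\hat T_j$ an index $k\in[j-1]\setminus\hat T_j$ that minimizes the empirical conditional entropy of $X_j$ given $X_{\hat T_j\cup\{k\}}$.
\item Estimate $\PP(X_j=1\mid X_{\hat T_j})$ by empirical frequencies clipped to $[1/M,1-1/M]$, using $1/2$ for unobserved configurations.
\end{enumerate}
Let $\hat\mu$ be the resulting Bayesian network. Greedy rules of this kind have been analyzed for graphical models of bounded degree \citep{netrapalli2010,bresler2015}.

\begin{theorem}\label{thm-greedy}
For $n\ge C\log p$, the estimator $\hat\mu$ can be computed in $O(np^2\log n)$ arithmetic operations, and
\[
\sup_{\mu\in\cb_p}\frac1p\,\E\KL(\mu\,\|\,\hat\mu)\le C\Big(\log\log\frac n{\log p}\Big)^{-c}.
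\]
Applied to discretized data, it gives an estimator whose risk over $\cf_p(\gamma)$ is at most $C\gamma(\log\log(n/\log p))^{-c}$.
\end{theorem}

\section{Lower Bounds: Slow Rates and Positive Association}\label{sec-lower}

The next result shows that neither the threshold nor the logarithmic form of Theorem~\ref{thm-main} can be improved.

\begin{theorem}\label{thm-lower}
Let $n\ge2$, $p\ge C\log n$ and $\gamma\ge4\pi^2$. Then
\[
R_n(\cf_p(\gamma))\ \ge\ R_n(\cb_p)\ \ge\ c\min\Big\{1,\frac{\log p}n\Big\}+\frac c{(\log n)^3}.
\]
\end{theorem}

Fix $\gamma\ge4\pi^2$, let $n\to\infty$ and let $p=p(n)$. By Theorems~\ref{thm-main} and~\ref{thm-lower}, the minimax risk over either class tends to zero \emph{if and only if} $\log p=o(n)$. In the range $C\log n\le p\le e^{\sqrt n}$, it lies between two negative powers of $\log n$. So the Gaussian assumption improves the rate, but it does not change the threshold for consistency.

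One may ask whether a weaker form of positive dependence would suffice. A random vector is \emph{associated} if any two bounded nondecreasing functions of it have nonnegative covariance. Every $\mtp$ vector is associated.

\begin{prop}\label{prop-assoc}
Let $\mathcal A_p$ be the class of associated distributions on $\{0,1\}^p$. If $p\ge C$ and $n\le2^{\sqrt p/2}$, then $R_n(\mathcal A_p)\ge1/100$.
\end{prop}

\section{Discussion}\label{sec-discussion}

We have shown that total positivity permits nonparametric estimation in dimensions nearly exponential in the sample size. We close with some consequences and limitations.

\textbf{Latent variables.} Marginals of $\mtp$ distributions are $\mtp$. Our results therefore cover the observed spins of any ferromagnetic Ising model, at any temperature, with arbitrary external fields and any number of hidden spins. The conclusion is weaker than the structure recovery of \citet{bresler2018}, but it needs no assumption on the graph.

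\textbf{Nearly uncorrelated variables.} Uncorrelated associated variables are independent \citep[see][]{newman1980}. Theorem~\ref{thm-sparse} gives a dimension-free stability version for $\mu\in\cb_p$. If all covariances between distinct coordinates are at most $\eta\le1/2$, then \eqref{eq-elementary} and Lemma~\ref{lem-newman} below give $H(X_j)-H(X_j\mid X_T)\le2(|T|\eta)^{1/4}$. Hence the divergence from $\mu$ to the product of its marginals is at most $Cp\,(\log(1/\eta))^{-c}$.

\textbf{Misspecification.} Suppose the true distribution on $\{0,1\}^p$ can be coupled with a member of $\cb_p$ so that at most $\eta p$ coordinates differ on average. The truth enters the proof of Theorem~\ref{thm-main} only through the Hamming distance in \eqref{eq-code}. The risk bound therefore increases by at most $\eta\log\log(n/\log p)$.

\textbf{Open questions.} The exponents produced by our proofs are very small, so the upper bounds are of asymptotic interest. We do not know the correct power of $\log n$, or whether $D$ in Theorem~\ref{thm-sparse} can be polynomial in $1/\eps$. Our estimators need not themselves be $\mtp$, and we do not address the reversed divergence. It is also open whether the nonparametric maximum likelihood estimator is consistent in this regime.

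\section{Proofs}\label{sec-proofs}

Write $h$ for the binary entropy function and $\kl(u,v)$ for the divergence between Bernoulli distributions. We use the elementary inequalities
\begin{equation}\label{eq-elementary}
\begin{gathered}
2(u-v)^2\le\kl(u,v)\le\frac{(u-v)^2}{v(1-v)},\\
u(1-u)\le h(u)\le2\sqrt u,\qquad |h(u)-h(v)|\le h(|u-v|).
\end{gathered}
\end{equation}
We also use the following standard facts \citep{fkg1971,karlin1980}. Products, marginals and conditionals of $\mtp$ functions are $\mtp$. If $X$ is $\mtp$, so is any finite vector of indicators $\ind\{X_j\ge t\}$; this follows from the four functions theorem. Independent vectors and $\mtp$ vectors are associated, and so are their images under monotone maps.

\subsection{Proofs of Theorems~\ref{thm-main} and~\ref{thm-sparse}}\label{ssec-main}

Fix $\delta$ such that $1/\delta\ge3$ is an integer, and put $K=\delta^{-1024}$. Let $X^\circ\sim\mu^\circ\in\cb_p$, and obtain $X$ by flipping each coordinate of $X^\circ$ independently with probability $\delta$. The flip kernel is $\mtp$, so the law $\mu$ of $X$ is in $\cb_p$.

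Relabel the coordinates by a uniformly random ordering $\pi$. The symbols $\E$, $\PP$, $\Var$, $\Cov$ and $H$ refer to a fixed $\pi$, while $\Eb$ also averages over $\pi$. For $0\le t<j$ define
\[
M_j^t(x)=\PP(X_j=1\mid X_{\le t}=x_{\le t}),\qquad r_j=M_j^{j-1}.
\]
These functions take values in $[\delta,1-\delta]$ because of the flips, and they are nondecreasing by total positivity. We generate $X$ from independent uniform variables $U_1,\dots,U_p$ on $[0,1]$ by
\begin{equation}\label{eq-recursion}
X_j=\ind\{U_j\le r_j(X)\},\qquad j=1,\dots,p,
\end{equation}
and we write $q_j=r_j(X)$. By induction, $X_j$ and $q_j$ are nonincreasing functions of $U$.

The \emph{digit} $(k,i)$ is the $i$th binary digit of $U_k$, coded as $\pm1$. The digits are independent uniform signs. Both theorems follow from the next proposition, which we prove in Section~\ref{ssec-local}.

\begin{prop}\label{prop-local}
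There is an integer $0\le b\le p/K$ with the following property. For every $\pi$ and every $j>b$ one can choose
\begin{enumerate}[(i)]
\item a set $W_j\subseteq[b]$ with $|W_j|\le K$, and a label $\hat\beta_j\in\{0,\dots,\delta^{-2}\}$ that is a function of $X_{W_j}$;
\item a set $\Lambda_j$ of at most $e^{4K^2}$ digits $(k,i)$, each with $k<j$ and $i\le5K^2$, whose indices $k$ form a set $S_j$;
\item for each label $\beta$, a nonincreasing function $G_{j,\beta}$ of $U_{S_j}$ with values in $[0,1]$, and a multilinear polynomial $\Phi_{j,\beta}$ in the digits $\Lambda_j$ with degree at most $K^2$ and coefficients in $[-1,1]$,
\end{enumerate}
in such a way that
\begin{equation}\label{eq-local}
\Eb\sum_{j>b}\Big[(q_j-G_{j,\hat\beta_j})^2+\min\big\{1,(q_j-\Phi_{j,\hat\beta_j})^2\big\}\Big]\le C\delta^2p.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm-sparse}]
We first replace the unobserved variables $U_{S_j}$ by $X_{S_j}$. Fix $j>b$, and put $T_j=W_j\cup S_j$, $G=G_{j,\hat\beta_j}$ and $\tilde G(x)=\E[G\mid X=x]$.

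Given $X=x$, the variables $U_k$ are independent. Each is uniform on $[0,r_k(x)]$ if $x_k=1$ and on $(r_k(x),1]$ if $x_k=0$. Both laws are stochastically increasing in $r_k(x)$. Hence, with $x_{T_j}$ held fixed, $\tilde G$ is nonincreasing in $x$. Since $r_j$ is nondecreasing, conditional association gives $\Cov(q_j,\tilde G(X)\mid X_{T_j})\le0$. Therefore
\[
\E\Var(q_j\mid X_{T_j})\le\E\Var(q_j-\tilde G(X)\mid X_{T_j})\le\E(q_j-\tilde G(X))^2\le\E(q_j-G)^2 .
\]
Since $T_j\subseteq[j-1]$, it follows from \eqref{eq-elementary} that
\[
H(X_j\mid X_{T_j})-H(X_j\mid X_{<j})=\E\kl\big(q_j,\E[q_j\mid X_{T_j}]\big)\le\frac2\delta\,\E(q_j-G)^2 .
\]
Take $T_j=\emptyset$ for $j\le b$. By \eqref{eq-local}, the average over $\pi$ of $\sum_jH(X_j\mid X_{T_j})-H(X)$ is at most $b\log2+C\delta p\le C\delta p$.

It remains to remove the flips. They are independent of $X^\circ$, so
\[
H(X^\circ_j\mid X^\circ_{T_j})\le H(X_j\mid X^\circ_{T_j})\le H(X_j\mid X_{T_j}),\qquad H(X)\le H(X^\circ)+p\,h(\delta).
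\]
Thus $\Gamma_D(\mu^\circ,\pi)$ has average at most $C\sqrt\delta\,p$ for $D=e^{5K^2}$. Taking $1/\delta=\lceil C\eps^{-2}\rceil$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
\emph{Binary case.} We construct a small finite class of distributions that approximates every $\mu^\circ\in\cb_p$.

Fix an ordering for which \eqref{eq-local} holds with $\E$ in place of $\Eb$. Each $\Phi_{j,\beta}$ has at most $e^{5K^4}$ coefficients. Round them toward zero to multiples of $\delta e^{-5K^4}$, which changes the polynomial by at most $\delta$. For $z\in\{0,1\}^b$, define $y(z,U)\in\{0,1\}^p$ by $y_{\le b}=z$ and
\[
y_j=\ind\{U_j\le\Phi_{j,\hat\beta_j(z)}\},\qquad j>b,
\]
using the rounded polynomials. Both $q_j$ and $\Phi_{j,\hat\beta_j(X_{\le b})}$ are functions of $U_{<j}$. So \eqref{eq-local} and the Cauchy--Schwarz inequality give $\E\|y(X_{\le b},U)-X\|_1\le C\delta p$. Draw $X^\circ$ from its conditional law given $X$. Then also $\E\|y(X_{\le b},U)-X^\circ\|_1\le C\delta p$.

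Define a distribution $\nu$ as follows: draw $U$, draw an independent uniform $z\in\{0,1\}^b$, and flip each coordinate of $y(z,U)$ independently with probability $\delta$. Compare the joint law of $U$, $z$ and the output with the law of $(U,X_{\le b},X^\circ)$. We apply data processing and the chain rule, and bound each conditional divergence by the corresponding cross-entropy. This gives
\begin{equation}\label{eq-code}
\KL(\mu^\circ\|\nu)\le b\log2+\E\|y(X_{\le b},U)-X^\circ\|_1\log\frac1\delta+p\log\frac1{1-\delta}\le C\sqrt\delta\,p .
\end{equation}

Let $\cq$ be the class of all distributions of this form. The ordering and $b$ can be chosen in at most $p^{p+1}$ ways. For each $j$, the numbers of choices of $W_j$, $\hat\beta_j$, $\Lambda_j$ and the coefficients have logarithms at most
\[
K\log(p+1),\quad 2^K\log(\delta^{-2}+1),\quad e^{4K^2}\log(5K^2p+1),\quad(\delta^{-2}+1)e^{5K^4}\log(3e^{5K^4}/\delta).
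\]
Hence $\log|\cq|\le e^{6K^4}p\log p$.

We use the progressive mixture estimator \citep[see][]{yang1999}. Let $\bar\nu$ be the uniform mixture of $\nu^{\otimes(n+1)}$ over $\nu\in\cq$. Let $\hat\nu$ be the average, over $t=0,\dots,n$, of the predictive distribution under $\bar\nu$ given the first $t$ observations. By convexity and the chain rule,
\[
\E\KL(\mu^\circ\|\hat\nu)\le\frac{\KL((\mu^\circ)^{\otimes(n+1)}\|\bar\nu)}{n+1}\le\min_{\nu\in\cq}\KL(\mu^\circ\|\nu)+\frac{\log|\cq|}{n+1}.
\]
With $\lambda=\log(n/\log p)$ we obtain $R_n(\cb_p)\le C\sqrt\delta+e^{6K^4-\lambda}$. Let $1/\delta$ be the largest integer for which $12K^4\le\lambda$. Then $R_n(\cb_p)\le C\lambda^{-c}$.

\emph{Continuous case.} Now let $X\sim f\in\cf_p(\gamma)$. Fix $\Delta\in(0,1)$ and $L=\lceil\Delta^{-4}\rceil+2$. Put $Y_j=\lfloor X_j/\Delta\rfloor$, and let $Z_j$ be $Y_j$ clipped to $[-L,L]$. The bits $\ind\{Y_j\ge l\}$, for $j\in[p]$ and $-L<l\le L$, have a law in $\cb_{2Lp}$, and those with index $j$ sum to $Z_j+L$. We estimate the law of the bits, and sum them to get an estimate $\hat Q$ of the law of $Z$.

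Let $\hat f$ be the density of the following vector. Draw $z\sim\hat Q$. If $|z_j|<L$, put $y_j=z_j$. If $z_j=\pm L$, put $y_j=\pm(L+i)$ with probability $2^{-i-1}$ for $i\ge0$. Finally draw a uniform point in the cube $\Delta(y+[0,1)^p)$.

Let $f_\Delta$ be the density obtained by averaging $f$ over each such cube. The chain rule gives
\[
\KL(f\|\hat f)\le\KL(f\|f_\Delta)+\KL(\mathrm{law}(Z)\|\hat Q)+\log2\sum_j\E(|Y_j|-L+1)_+ .
\]
The uniform measure on a cube of side $\Delta$ satisfies the logarithmic Sobolev inequality $\mathrm{Ent}(g^2)\le C\Delta^2\,\E\|\nabla g\|_2^2$ in every dimension \citep[Chap.~5]{bakry2014}. Applying it to $\sqrt f$ on each cube bounds the first term by $C\Delta^2\gamma p$. For the last term, note that $(|Y_j|-L+1)_+\le(|X_j|/\Delta-\Delta^{-4})_+\le\Delta^2X_j^2$. With data processing for the middle term, we get
\begin{equation}\label{eq-reduction}
R_n(\cf_p(\gamma))\le C\gamma\Delta^2+2L\,R_n(\cb_{2Lp}).
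\end{equation}
Take $\Delta=\lambda^{-c/6}$, where $c$ is the exponent from the binary case. For $\lambda\ge C$ we have $\log(n/\log(2Lp))\ge\lambda/2$, so the right side is at most $C\gamma\lambda^{-c/3}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-local}}\label{ssec-local}

We keep the setting of \eqref{eq-recursion} and start with three general lemmas. Conditional covariances are nonnegative under $\mtp$, so the first lemma bounds the entrywise $\ell_1$ norm of a conditional covariance matrix. It plays the role that the $\ell_1$ bound for $M$-matrices plays in \citet{soloff2020}.

\begin{lemma}\label{lem-variance}
For $0\le t<b\le p$,
\[
\Eb\Var\Big(\sum_{j\le b}X_j\,\Big|\,X_{\le t}\Big)\le\frac{b(b-t)}{\max(t,1)}.
\]
\end{lemma}
\begin{proof}
The case $t=0$ is trivial. Otherwise predict the sum by $(b/t)\sum_{j\le t}X_j$. Given the unordered set of the first $b$ variables and their values, the first $t$ form a sample without replacement. So the mean squared error is at most $\frac{b^2}{4t}\cdot\frac{b-t}{b-1}$.
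\end{proof}

The second is a form of the covariance inequality of \citet{newman1980}.

\begin{lemma}\label{lem-newman}
If $Z$ is an associated binary vector, then $\Var(\E[Z_j\mid Z_A])\le\sum_{k\in A}\Cov(Z_j,Z_k)$.
\end{lemma}
\begin{proof}
Write $\E[Z_j\mid Z_A]=g(Z_A)$ with $0\le g\le1$. The left side equals $\Cov(Z_j,g(Z_A))$, and the function $z\mapsto\sum_{k\in A}z_k-g(z)$ is nondecreasing on $\{0,1\}^A$.
\end{proof}

The third combines the argument of \citet{friedgut1998} with the binary expansion used by \citet{bkkkl1992}. \citet{biau2026} uses a similar approximation to estimate monotone functions whose total influence is assumed bounded. For a nonincreasing function $f$ of $U$, let $J_k(f)=\E[f|_{U_k=0}-f|_{U_k=1}]$.

\begin{lemma}\label{lem-junta}
Let $f(U)\in[0,1]$ be nonincreasing. Let $\Lambda$ be a finite set of digits such that $2^{-i}J_k(f)\le\tau$ for all $(k,i)\notin\Lambda$. Let $\Phi$ be the $L^2$ projection of $f$ onto polynomials of degree at most $d$ in the digits $\Lambda$. Then
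\[
\E(f-\Phi)^2\le\big(d^{-1}+3^d\sqrt\tau\big)\sum_kJ_k(f).
\]
\end{lemma}
\begin{proof}
For a digit $e=(k,i)$, let $\partial_ef$ be half the difference between the values of $f$ at the two settings of $e$. A nonincreasing function $g$ on $[0,1]$ satisfies
\[
\int_0^{1-2^{-i}}\big(g(u)-g(u+2^{-i})\big)\,du\le2^{-i}\big(g(0)-g(1)\big).
\]
Hence $\|\partial_ef\|_1\le2^{-i}J_k(f)$, and so $\sum_e\|\partial_ef\|_1\le\sum_kJ_k(f)$.

Expand $f$ in the orthonormal basis of finite products of digits. The terms of degree above $d$ have total squared weight at most $d^{-1}\sum_e\|\partial_ef\|_2^2\le d^{-1}\sum_e\|\partial_ef\|_1$. By hypercontractivity, the part of degree at most $d$ of any function $g$ has squared norm at most $3^d\|g\|_{4/3}^2$ \citep[Chap.~9]{odonnell2014}. So the terms of degree at most $d$ that contain a given $e\notin\Lambda$ have squared weight at most
\[
3^d\|\partial_ef\|_{4/3}^2\le3^d\|\partial_ef\|_1^{3/2}\le3^d\sqrt\tau\,\|\partial_ef\|_1 .
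\]
Summing over $e\notin\Lambda$ gives the claim.
\end{proof}

\medskip\noindent\textbf{A submodular cost.}
Fix $1\le a\le b\le p$. A \emph{seed} is a random vector with the law of $X_{\le a}$. We use a supply of independent seeds, which are independent of $U$. For $\omega\in\{0,1\}^a$, let $X^\omega$ be the result of running \eqref{eq-recursion} from the initial segment $\omega$, using $U_{>a}$. All these runs share the same $U$, and $X$ itself is the run from $X_{\le a}$.

A \emph{control} is a random vector $u\in[0,1]^b$ such that each $u_k$ is a function of the seeds and $U_{<k}$. Its \emph{output} $Y(u)$ and its \emph{cost} $\ce(u)$ are
\[
Y_k(u)=\ind\{U_k\le u_k\},\qquad \ce(u)=\E\sum_{k\le b}\kl\big(u_k,r_k(Y(u))\big)\ge0 .
\]
A seed $\omega$ defines a control $q^\omega$ by $q^\omega_k=\omega_k$ for $k\le a$ and $q^\omega_k=r_k(X^\omega)$ for $k>a$. (We also use the latter notation for $k>b$.) Its output is almost surely $X^\omega_{\le b}$, and its cost is $H(X_{\le a})\le a$.

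Part (i) of the next lemma is closely related to the coupling proofs of the four functions theorem by \citet{gozlan2019} and \citet{halikias2019}.

\begin{lemma}\label{lem-cost}
For all controls $u$ and $v$:
\begin{enumerate}[(i)]
\item $\ce(u\vee v)+\ce(u\wedge v)\le\ce(u)+\ce(v)$;
\item $H(Y(u)\mid U)\le2b\,(\ce(u)/b)^{1/4}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\mu_b$ be the law of $X_{\le b}$. Given the seeds and $U_{<k}$, the bit $Y_k(u)$ has mean $u_k$. Factorizing $\mu_b$ into its conditionals therefore gives
\[
\ce(u)=-\E\log\mu_b(Y(u))-\sum_{k\le b}\E h(u_k).
\]
We have $Y(u\vee v)=Y(u)\vee Y(v)$ and $Y(u\wedge v)=Y(u)\wedge Y(v)$. Now apply \eqref{eq-mtp} to $\mu_b$, and note that $h(u_k\vee v_k)+h(u_k\wedge v_k)=h(u_k)+h(v_k)$.

(ii) Given $U$ and $Y_{<k}(u)$, guess $Y_k(u)$ by $\ind\{U_k\le r_k(Y(u))\}$. The error probability is $e_k=\E|u_k-r_k(Y(u))|$, and $\sum_ke_k^2\le\ce(u)$ by \eqref{eq-elementary}. Fano's inequality gives $H(Y(u)\mid U)\le\sum_kh(e_k)\le2\sum_k\sqrt{e_k}$. Jensen's inequality finishes the proof.
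\end{proof}

Take $N$ seeds $\omega_1,\dots,\omega_N$. The \emph{pattern} of a coordinate $k$ is $\sigma(k)=\{i:X_k^{\omega_i}=1\}$. The patterns partition $[b]$ into \emph{cells} $A_\sigma=\{k\le b:\sigma(k)=\sigma\}$, for $\sigma\subseteq[N]$. The cells are measurable with respect to the $\sigma$-field $\ch$ generated by $U_{>a}$ and $\omega_1,\dots,\omega_N$.

Given $\ch$, each cell of $X$ has entropy at most $a$, so the sum over cells is trivially at most $2^Na$. The next lemma gives a useful bound when $b/a$ is only polynomial in $N$. Its proof adapts the recursion of \citet{razborov1992}. That recursion needs complements, which we replace by order statistics, in the manner of the pseudo-complements for slice functions of \citet{berkowitz1982}.

\begin{lemma}\label{lem-cells}
If $N\ge2$ and $aN^8\le b$, then $\displaystyle\sum_{\sigma\subseteq[N]}H(X_{A_\sigma}\mid\ch)\le\frac{Cb}{\sqrt N}$.
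\end{lemma}
\begin{proof}
Let $o^1\ge\dots\ge o^N$ be the coordinatewise order statistics of $q^{\omega_1},\dots,q^{\omega_N}$. A sorting network produces them by repeatedly replacing a pair $(u,v)$ by $(u\vee v,u\wedge v)$. By Lemma~\ref{lem-cost}(i) the total cost never increases, so $\ce(o^t)\le Na$ for each $t$.

Fix $1\le t\le N-1$. We bound the contribution of the cells with $|\sigma|=t$. Let $\kappa(u)=(u\vee o^{t+1})\wedge o^t$. Then $\ce(\kappa(q^\omega))\le(2N+1)a$ for any seed $\omega$. Let $L_k\subseteq[N]$ index the $t$ largest values among $q_k^{\omega_1},\dots,q_k^{\omega_N}$, with ties broken by index. Put $v^i=\kappa(q^{\omega_i})$, and let $\bar v^i$ be the coordinatewise $t$th largest of the $N-1$ controls $q^{\omega_l}$ with $l\ne i$. Then
\begin{equation}\label{eq-complement}
(v_k^i,\bar v_k^i)=
\begin{cases}(o_k^t,\,o_k^{t+1})&\text{if }i\in L_k,\\ (o_k^{t+1},\,o_k^t)&\text{if }i\notin L_k,\end{cases}
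\qquad\qquad \ce(v^i)+\ce(\bar v^i)\le(3N+1)a .
\end{equation}

Let $0\le i\le N$, and take a family $(\zeta_\sigma)_{\sigma\subseteq[i]}$ of distinct new seeds. Define the control $g^i$ by
\[
g^i_k=\kappa(q^{\zeta_\sigma})_k\quad\text{on the event }L_k\cap[i]=\sigma .
\]
Its cost $c_i$ does not depend on which new seeds are used, and $c_0\le(2N+1)a$.

For $i\ge1$, let $g$ and $g'$ be the versions of $g^{i-1}$ built from the families $(\zeta_{\sigma\cup\{i\}})_{\sigma\subseteq[i-1]}$ and $(\zeta_\sigma)_{\sigma\subseteq[i-1]}$, respectively. Both lie between $o^{t+1}$ and $o^t$. So \eqref{eq-complement} gives
\[
g^i=(g\wedge v^i)\vee(g'\wedge\bar v^i),\qquad g\wedge\bar v^i=(g\vee v^i)\wedge\bar v^i .
\]
Exchanging the two families shows that $\ce(g'\wedge\bar v^i)=\ce(g\wedge\bar v^i)$. Since costs are nonnegative, three applications of Lemma~\ref{lem-cost}(i) yield
\begin{align*}
c_i&\le\ce(g\wedge v^i)+\ce\big((g\vee v^i)\wedge\bar v^i\big)\\
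&\le\ce(g\wedge v^i)+\ce(g\vee v^i)+\ce(\bar v^i)\\
&\le c_{i-1}+\ce(v^i)+\ce(\bar v^i).
\end{align*}
Hence $c_N\le(2N+1)a+N(3N+1)a\le7N^2a$, although $g^N$ uses $2^N$ independent seeds.

We now identify the output of $g^N$. If $|\sigma(k)|>t$, then $U_k\le o_k^{t+1}$ and $Y_k(g^N)=1$. If $|\sigma(k)|<t$, then $U_k>o^t_k$ and $Y_k(g^N)=0$. If $|\sigma(k)|=t$, then $o_k^{t+1}<U_k\le o_k^t$ and $L_k=\sigma(k)$, so $Y_k(g^N)=X_k^{\zeta_{\sigma(k)}}$. Thus, given $\ch$, the restrictions of $Y(g^N)$ to the cells $A_\sigma$ with $|\sigma|=t$ are independent, and each has the conditional law of $X_{A_\sigma}$.

The output is almost surely a function of the seeds and $U_{>a}$, so conditioning also on $U_{\le a}$ changes nothing. By Lemma~\ref{lem-cost}(ii),
\[
\sum_{|\sigma|=t}H(X_{A_\sigma}\mid\ch)=H(Y(g^N)\mid\ch)\le H(Y(g^N)\mid U)\le2b\Big(\frac{7N^2a}b\Big)^{1/4}\le\frac{4b}{N^{3/2}} .
\]
The sum over $1\le t\le N-1$ is at most $4b/\sqrt N$.

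It remains to treat $\sigma=\emptyset$ and $\sigma=[N]$. The bits $X_k,X_k^{\omega_1},\dots,X_k^{\omega_N}$ are exchangeable, so $X_k$ differs from all the others with probability at most $1/(N+1)$. Given $\ch$, the indicators of these events determine $X_{A_\emptyset}$ and $X_{A_{[N]}}$. Each of these two cells therefore contributes at most $b\,h(1/(N+1))\le2b/\sqrt N$.
\end{proof}

\medskip\noindent\textbf{Clustering.}
For $0\le a\le b$, define a random pseudometric on $[b]$ by
\[
d_a(j,k)=\PP(X_j\ne X_k\mid U_{>a}).
\]
Let $\cn_a(\rho)$ be the largest size of a subset of $[b]$ whose pairwise $d_a$-distances are all at least $\rho$. The next lemma says that, as functions of a short initial segment, the coordinates fall into few clusters.

\begin{lemma}\label{lem-packing}
If $a\ge1$, $b=Ka$ and $\rho=\delta^{32}$, then $\Eb\,\cn_a(\rho)\le C\rho b$.
\end{lemma}
\begin{proof}
For $\ell\ge0$ put
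\[
N_\ell=16^\ell\rho^{-4},\qquad a_\ell=\lfloor b/N_\ell^8\rfloor,\qquad\theta_\ell=2^{-\ell}\rho/8,\qquad\rho_0=\rho,\qquad\rho_{\ell+1}=\rho_\ell-2\theta_\ell .
\]
Then $a_0=a$ and $\rho_\ell\ge\rho/2$. We claim that, whenever $a_\ell\ge1$,
\begin{equation}\label{eq-step}
\Eb\,\cn_{a_\ell}(\rho_\ell)\le\Eb\,\cn_{a_{\ell+1}}(\rho_{\ell+1})+C2^{-\ell}\rho b .
\end{equation}
The lemma follows by summing \eqref{eq-step} until $a_\ell=0$. Indeed $d_0(j,k)=|X_j-X_k|$, so the last packing number is at most $2\le\rho b$.

Fix $\ell$. Let $T$ be a largest $\rho_\ell$-separated set for $d_{a_\ell}$, chosen as a function of $U_{>a_\ell}$. Let $\ck$ be generated by $U_{\le a_{\ell+1}}$ and $U_{>a_\ell}$. We first show that
\begin{equation}\label{eq-inactive}
\Eb\sum_{j\in T}\Var(X_j\mid\ck)\le\frac{Cb}{\sqrt{N_\ell}} .
\end{equation}

Form the cells of Lemma~\ref{lem-cells} using $N_\ell$ seeds of length $a_\ell$. For $j\in T$, let $B_j=\{k\in T:k<j,\ \sigma(k)=\sigma(j)\}$. Given $\ck$ and the seeds, these sets are fixed. Moreover $X$ then has its conditional law given $\ck$, which is associated because $X$ is a monotone function of the remaining uniforms. Deleting coordinates and conditioning both reduce entropy. So the chain rule, the bound $h(u)\ge u(1-u)$ and Lemma~\ref{lem-newman} give
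\begin{equation}\label{eq-chain}
\sum_\sigma H(X_{A_\sigma}\mid\ch)\ge\E\sum_{j\in T}\Big[\Var(X_j\mid\ck)-\sum_{k\in B_j}\Cov(X_j,X_k\mid\ck)\Big].
\end{equation}
Given $\ck$, two distinct elements of $T$ have the same pattern with probability at most $(1-\rho/2)^{N_\ell}\le\exp(-N_\ell^{3/4}/2)$. All covariances given $\ck$ are nonnegative. Since $X_{\le a_{\ell+1}}$ is $\ck$-measurable, Lemma~\ref{lem-variance} gives
\[
\Eb\sum_{j,k\le b}\Cov(X_j,X_k\mid\ck)\le\Eb\Var\Big(\sum_{j\le b}X_j\,\Big|\,X_{\le a_{\ell+1}}\Big)\le\frac{b^2}{\max(a_{\ell+1},1)}\le2b\,(16N_\ell)^8 .
\]
The covariance terms in \eqref{eq-chain} therefore have total mean at most $2b(16N_\ell)^8\exp(-N_\ell^{3/4}/2)\le Cb/\sqrt{N_\ell}$. Together with Lemma~\ref{lem-cells}, this proves \eqref{eq-inactive}.

Now let $\bar X_j=\E[X_j\mid\ck]$, and put
\[
e_j=\E\big[|X_j-\bar X_j|\bigm|U_{>a_\ell}\big],\qquad e_j'=\E\big[|X_j-\bar X_j|\bigm|U_{>a_{\ell+1}}\big].
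\]
The vector $\bar X$ does not depend on the $U_i$ with $a_{\ell+1}<i\le a_\ell$. So $|\bar X_j-\bar X_k|$ has the same conditional mean given $U_{>a_\ell}$ as given $U_{>a_{\ell+1}}$. By the triangle inequality,
\[
d_{a_{\ell+1}}(j,k)\ge d_{a_\ell}(j,k)-(e_j+e_j')-(e_k+e_k').
\]
Deleting from $T$ every $j$ with $e_j+e_j'>\theta_\ell$ thus leaves a $\rho_{\ell+1}$-separated set for $d_{a_{\ell+1}}$. We have $\E[|X_j-\bar X_j|\mid\ck]=2\Var(X_j\mid\ck)$, and $T$ is a function of $U_{>a_\ell}$. By Markov's inequality and \eqref{eq-inactive}, the mean number of deletions is at most $Cb/(\theta_\ell\sqrt{N_\ell})\le C2^{-\ell}\rho b$. This proves \eqref{eq-step}.
\end{proof}

\medskip\noindent\textbf{Choice of the initial segment.}
Suppose for now that $p\ge K^{K+1}$. Since the ordering is random, $\phi(t)=\Eb M_j^t(X)^2$ is the same for all $j>t$. The sequence $M_j^t(X)$ is a martingale in $t$, so $\phi$ is nondecreasing, with values in $[0,1]$. Among the $K$ numbers $a=\lfloor p/K^{K+1}\rfloor K^i$ with $0\le i<K$, there is therefore one with $\phi(Ka)-\phi(a)\le1/K$. Fix this $a$, and put $b=Ka$ and $m_j=M_j^a$. Then $b\le p/K$, $p/a\le2K^{K+1}$, and
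\begin{equation}\label{eq-gap}
\Eb\,|M_j^t(X)-m_j(X)|\le K^{-1/2}\qquad\text{for }a\le t\le b,\ j>t .
\end{equation}
The next lemma shows that the initial segment affects $q_j$ essentially only through $m_j$.

\begin{lemma}\label{lem-scalar}
Let $j>b$ and let $\omega,\omega'$ be two seeds. Then
\[
\E\big[|q_j^\omega-q_j^{\omega'}|\bigm|\omega,\omega'\big]\le|m_j(\omega)-m_j(\omega')|+\alpha_j(\omega,\omega'),
\]
where $\alpha_j\ge0$ and $\Eb\alpha_j\le CK^{-1/2}$.
\end{lemma}
\begin{proof}
Write $Z=X^\omega$ and $Z'=X^{\omega'}$, and let
\[
\Delta_k^t=M_k^t(Z\vee Z')-M_k^t(Z)\vee M_k^t(Z')\ge0 .
\]
By Lemma~\ref{lem-cost}(i), $\ce(q^\omega\vee q^{\omega'})\le2a$. Hence $\sum_{t=a}^{b-1}\E(\Delta_{t+1}^t)^2\le a$ by \eqref{eq-elementary}. Choose $t\in[a,b)$ with $\Eb(\Delta_{t+1}^t)^2\le1/(K-1)$. Since the ordering is random, the same bound holds for $\Delta_j^t$.

The run of \eqref{eq-recursion} from the initial segment $(Z\vee Z')_{\le t}$ dominates both $Z$ and $Z'$. Using $|Z_j-Z_j'|=2(Z_j\vee Z_j')-Z_j-Z_j'$, we get
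\begin{align*}
\PP(Z_j\ne Z_j'\mid\omega,\omega',U_{\le t})&\le2M_j^t(Z\vee Z')-M_j^t(Z)-M_j^t(Z')\\
&=2\Delta_j^t+|M_j^t(Z)-M_j^t(Z')| .
\end{align*}
The left side of the lemma equals $\PP(Z_j\ne Z_j'\mid\omega,\omega')$. So we may take $\alpha_j$ to be the conditional mean, given the two seeds, of $2\Delta_j^t+|M_j^t(Z)-m_j(\omega)|+|M_j^t(Z')-m_j(\omega')|$. Now apply \eqref{eq-gap}.
\end{proof}

We next use the clusters to recover $m_j$ from few coordinates. From here on, $m_j$ without an argument means $m_j(X)$.

\begin{lemma}\label{lem-witness}
For $j>a$, let $\eta_j$ be the minimum of $\E|\psi(X_W)-m_j|$ over sets $W\subseteq[b]\setminus\{j\}$ with $|W|\le K$ and functions $\psi$ with values in $[0,1]$. Then $\Eb\eta_j\le C\delta^4$.
\end{lemma}
\begin{proof}
By symmetry, $\Eb\eta_j$ is the same for all $j\in(a,b]$. For $j>b$, exchanging positions $j$ and $b$ shows that $\Eb\eta_j\le\Eb\eta_b$. It thus suffices to bound the average over $j\in(a,b]$.

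Let $V$ be an independent copy of $U$. Let $Z$ be the run of \eqref{eq-recursion} from $X_{\le a}$ that uses $V_{>a}$ in place of $U_{>a}$. Then $\E[Z_j\mid X]=m_j$. Put $Z_k^*=\ind\{V_k\le m_k\}$. For $k\in(a,b]$, \eqref{eq-gap} gives $\Eb|Z_k-Z_k^*|\le K^{-1/2}$.

Evaluate $d_a$ at $V$, and put $\rho=\delta^{32}$ and $w=\delta^{-16}$. A largest $\rho$-separated set is a $\rho$-net. So $(a,b]$ splits into at most $\cn_a(\rho)$ classes of diameter at most $2\rho$. Cut each class into \emph{groups} of exactly $w$ elements, leaving fewer than $w$ over. By Lemma~\ref{lem-packing}, the mean number of leftover indices is at most $Cw\rho b=C\delta^{16}b$. For fixed $\pi$ the groups depend only on $V$, and $\PP(Z_j\ne Z_k\mid V)\le2\rho$ whenever $j$ and $k$ share a group.

For $j$ in a group $A$, define
\[
\hat Z_j=\ind\Big\{\sum_{k\in A\setminus\{j\}}(X_k-V_k)>0\Big\},
\]
and put $\hat Z_j=0$ for leftover $j$. If $Z_k^*=Z_j$, then $(2Z_j-1)(m_k-V_k)=|m_k-V_k|$. Consequently
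\begin{equation}\label{eq-margin}
\frac{2Z_j-1}w\sum_{k\in A\setminus\{j\}}(X_k-V_k)\ge\frac1w\sum_{k\in A}|m_k-V_k|-\xi_j,
\end{equation}
where
\[
\xi_j=\frac1w+\frac2w\sum_{k\in A}|Z_k^*-Z_j|+\Big|\frac1w\sum_{k\in A}(X_k-q_k)\Big|+\frac1w\sum_{k\in A}|q_k-m_k| .
\]
Given $V$, the variables $X_k-q_k$ are martingale differences, so the third term has mean at most $w^{-1/2}$. Summing over grouped $j$ and using \eqref{eq-gap},
\[
\Eb\sum_j\xi_j\le b\,\big(w^{-1}+4\rho+2K^{-1/2}+w^{-1/2}+K^{-1/2}\big)\le C\delta^8b .
\]
Hence the mean number of $j$ with $\xi_j\ge\delta^4$ is at most $C\delta^4b$.

If the average on the right of \eqref{eq-margin} is at most $\delta^4$, then at least half of the $k\in A$ satisfy $|m_k-V_k|\le2\delta^4$. For each $k$ this has probability at most $4\delta^4$. So the mean number of indices in such groups is at most $8\delta^4b$. For all other grouped $j$, the right side of \eqref{eq-margin} is positive, and then $\hat Z_j=Z_j$. We conclude that
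\[
\Eb\sum_{a<j\le b}|\hat Z_j-Z_j|\le C\delta^4b .
\]

Finally, repeat the construction with $w$ independent copies of $V$, and let $\psi_j$ be the average of the resulting values $\hat Z_j$. Given $X$, the corresponding values $Z_j$ are independent with mean $m_j$. Thus $\E|\psi_j-m_j|\le\E|\hat Z_j-Z_j|+w^{-1/2}$. For fixed copies of $V$, the function $\psi_j$ depends on at most $w^2\le K$ coordinates of $X$, all in $[b]\setminus\{j\}$. Therefore $\eta_j\le\E|\hat Z_j-Z_j|+\delta^8$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-local}]
If $p\ge K^{K+1}$, use the $a$ and $b$ chosen above. Otherwise take $a=b=0$. In that case $m_j$ is constant, and Lemmas~\ref{lem-scalar} and~\ref{lem-witness} hold trivially.

\emph{Influences.} For $a<k<j$, put $J_{jk}=J_k(q_j)$ and $I_j=\sum_{a<k<j}J_{jk}$. Setting $U_k=0$ forces $X_k=1$, and setting $U_k=1$ forces $X_k=0$. Hence
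\[
J_{jk}=\E\,\frac{\Cov(X_j,X_k\mid X_{<k})}{q_k(1-q_k)}\le\frac2\delta\,\E\Cov(X_j,X_k\mid X_{<k}).
\]
By symmetry among the positions $k,\dots,p$ and by Lemma~\ref{lem-variance},
\[
\Eb\sum_{j\ge k}\Cov(X_j,X_k\mid X_{<k})=\frac{\Eb\Var(\sum_jX_j\mid X_{<k})}{p-k+1}\le\frac p{\max(k-1,1)} .
\]
In both cases $p/\max(a,1)\le2K^{K+1}$, so summing over $k>a$ gives
\begin{equation}\label{eq-influence}
\Eb\sum_{j>b}\frac{I_j}{K^2}\le\frac{Cp\log K}{\delta K}\le C\delta^2p .
\end{equation}
If $I_j>K^2$, take $W_j$ and $\Lambda_j$ empty and all functions equal to zero. By \eqref{eq-influence}, these indices contribute at most $C\delta^2p$ to \eqref{eq-local}.

Now fix $j>b$ with $I_j\le K^2$, and let
\[
\Lambda_j=\big\{(k,i):a<k<j,\ 2^{-i}J_{jk}\ge e^{-3K^2}\big\}.
\]
Then $|\Lambda_j|\le I_je^{3K^2}\le e^{4K^2}$. Since $J_{jk}\le1$, every digit in $\Lambda_j$ has $i\le5K^2$.

\emph{Labels.} Let $W_j$ and $\psi$ attain $\eta_j$. A shifted grid of spacing $\delta^2$ cuts $[0,1]$ into at most $\delta^{-2}+1$ bins. Let $\beta_j$ be the bin containing $m_j$, and let $\hat\beta_j$ be the bin containing $\psi(X_{W_j})$. Averaging over a uniform shift shows that, for some shift,
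\begin{equation}\label{eq-label}
\PP(\hat\beta_j\ne\beta_j)\le\eta_j/\delta^2 .
\end{equation}
Write $P_\beta=\PP(\beta_j=\beta)$, and call a bin \emph{heavy} if $P_\beta\ge\delta^4$. The other bins have total probability at most $2\delta^2$, and for them we put $G_{j,\beta}=\Phi_{j,\beta}=0$.

For a heavy bin, let $Q_\beta=\E[q_j\mid\beta_j=\beta,U_{>a}]$. This is a weighted average of the functions $q_j^\omega$ over those $\omega$ for which $m_j(\omega)$ lies in the bin. In particular it is a nonincreasing function of $U_{>a}$. Apply Jensen's inequality and Lemma~\ref{lem-scalar}, with both seeds conditioned on the bin. This gives
\begin{equation}\label{eq-bin}
\sum_{\beta\text{ heavy}}\E\big[|q_j-Q_\beta|\,\ind\{\beta_j=\beta\}\big]\le\delta^2+\delta^{-4}\,\E\alpha_j .
\end{equation}

\emph{Approximation.} The label $\beta_j$ is independent of $U_{>a}$, so $\sum_{\beta\text{ heavy}}P_\beta J_k(Q_\beta)\le J_{jk}$ for $a<k<j$. In particular $J_k(Q_\beta)\le\delta^{-4}J_{jk}$. Apply Lemma~\ref{lem-junta} to $Q_\beta$ with $\Lambda=\Lambda_j$, $d=K^2$ and $\tau=\delta^{-4}e^{-3K^2}$, noting that $3^d\sqrt\tau\le CK^{-2}$. We obtain polynomials $\Phi_{j,\beta}$, with coefficients in $[-1,1]$, such that
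\begin{equation}\label{eq-approx}
\sum_{\beta\text{ heavy}}P_\beta\,\E(Q_\beta-\Phi_{j,\beta})^2\le CI_j/K^2 .
\end{equation}
Let $G_{j,\beta}=\E[Q_\beta\mid U_{S_j}]$, which is nonincreasing with values in $[0,1]$. It is the best $L^2$ approximation of $Q_\beta$ by a function of $U_{S_j}$, so it also satisfies \eqref{eq-approx}.

By \eqref{eq-label}--\eqref{eq-approx}, the $j$th summand of \eqref{eq-local} has mean, for fixed $\pi$, at most
\[
C\big(\delta^{-2}\eta_j+\delta^2+\delta^{-4}\E\alpha_j+I_j/K^2\big).
\]
Sum over $j$ and average over $\pi$. Lemmas~\ref{lem-scalar} and~\ref{lem-witness} and the bound \eqref{eq-influence} then give \eqref{eq-local}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-greedy}}

\begin{proof}[Proof of Theorem~\ref{thm-greedy}]
Here $X\sim\mu\in\cb_p$, with no added flips. If we store the current parent configuration of each observation, each candidate can be evaluated in $O(n+2^s)=O(n)$ operations. There are at most $sp^2$ evaluations, which gives the running time.

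Apply Hoeffding's inequality to the at most $(2p+1)^{s+1}$ events that specify at most $s+1$ coordinates. With probability at least $1-1/M$, all their empirical frequencies are accurate to within $C\sqrt{s/M}$. Clipping ensures that $\KL(\mu\|\hat\mu)\le p\log M$ always, so the complementary event contributes at most $(\log M)/M$ to the risk.

Work on the good event. Consider any predictor of $X_j$ that uses at most $s$ coordinates and takes values in $[1/M,1-1/M]$. Its empirical and population logarithmic losses differ by at most $C2^s\sqrt{s/M}\log M$. Clipping an arbitrary predictor raises either loss by at most $2/M$. For $M\ge C$ these two errors sum to at most $1/s$. Hence every empirical conditional entropy used by the algorithm is accurate to within $1/s$, and
\begin{equation}\label{eq-fit}
\KL(\mu\|\hat\mu)\le\sum_jH(X_j\mid X_{\hat T_j})-H(X)+2p/s .
\end{equation}

Fix $j$, and let $T$ attain the $j$th minimum in $\Gamma_D(\mu,\pi)$. Put $x=H(X_j\mid X_{\hat T_j})-H(X_j\mid X_T)$, and suppose that $x>0$. Then $\hat T_j\ne[j-1]$, so the algorithm made $s$ steps. Let $S$ be the current set at any step, and put $\Delta=\E[X_j\mid X_{S\cup T}]-\E[X_j\mid X_S]$. By \eqref{eq-elementary},
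\[
x\le H(X_j\mid X_S)-H(X_j\mid X_{S\cup T})\le\E h(|\Delta|)\le2(\E\Delta^2)^{1/4}.
\]
Lemma~\ref{lem-newman}, applied conditionally on $X_S$, gives $\E\Delta^2\le\sum_{k\in T\setminus S}\E\Cov(X_j,X_k\mid X_S)$. So some $k\in T\setminus S$ has $\E\Cov(X_j,X_k\mid X_S)\ge x^4/(16D)$. For this $k$, \eqref{eq-elementary} and the Cauchy--Schwarz inequality give
\[
H(X_j\mid X_S)-H(X_j\mid X_{S\cup\{k\}})\ge2\big(\E\Cov(X_j,X_k\mid X_S)\big)^2\ge cx^8/D^2 .
\]
Each step thus lowers the population conditional entropy by at least $cx^8/D^2-2/s$. The total decrease is at most $\log2$, so $x\le C(D^2/s)^{1/8}$.

Choose $\eps$ in Theorem~\ref{thm-sparse} so that $D=s^{1/4}$. Averaging \eqref{eq-fit} over the ordering bounds the risk by
\[
\eps+Cs^{-1/16}+2/s+(\log M)/M\le C(\log\log M)^{-c}.
\]
For $\cf_p(\gamma)$, use this estimator in the reduction leading to \eqref{eq-reduction}, with grid spacing $(\log\log M)^{-c/6}$.
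\end{proof}

\subsection{Proof of Theorem~\ref{thm-lower}}

Suppose the distribution is indexed by a random parameter $\sigma$, and let $X$ be a new observation. The posterior predictive distribution minimizes the Bayes risk, so
\begin{equation}\label{eq-bayes}
p\,R_n\ge H(X\mid\text{data})-H(X\mid\sigma).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
\emph{Comparison of the classes.} Given $B\sim\mu\in\cb_p$, put $X_j=B_j-\frac12+\xi_j$, where the $\xi_j$ are independent with density $2\cos^2(\pi t)$ on $[-\frac12,\frac12]$. On $[-1,1]^p$, the density of $X$ is $\mu((\ind\{x_j\ge0\})_j)\prod_j2\sin^2(\pi x_j)$. It is $\mtp$, with second moment at most $p$ and Fisher information $4\pi^2p$. Samples of $X$ can be simulated from samples of $B$, and $B$ is a function of $X$. Data processing therefore gives $R_n(\cf_p(\gamma))\ge R_n(\cb_p)$.

\emph{The logarithmic term.} Let $k=\lceil3\log(4n)\rceil\le p$ and $\theta=1/(3k)$. On $\{-1,1\}^k$ define
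\[
\mu_0(x)\propto\exp\Big\{\frac1{4k}\Big(\sum_ix_i\Big)^2\Big\},\qquad\mu_\sigma(x)=\mu_0(x)\big(1+\theta\sigma(x)\big),
\]
where $\sigma$ is uniform among the sign functions with $\sigma(-x)=-\sigma(x)$. By symmetry $\mu_\sigma$ is a probability distribution. The mixed second differences of $\log\mu_0$ equal $2/k$. Those of $\log(1+\theta\sigma)$ are at least $-2\log\frac{1+\theta}{1-\theta}\ge-6\theta=-2/k$. Hence $\mu_\sigma$ is $\mtp$.

The law of the unordered pair $\{X,-X\}$ does not depend on $\sigma$, and each pair has mass at most $2\cdot2^{-k}e^{k/4}\le1/(2n)$. So with probability at least $1/2$, the pair of a new observation does not occur in the data. Given the data and the pair, its orientation is then uniform. Given $\sigma$ and the pair, the orientation always has entropy $h(\frac{1+\theta}2)\le\log2-\theta^2/2$. Thus the right side of \eqref{eq-bayes} is at least $\theta^2/4$ for one block. Take $\lfloor p/k\rfloor$ independent blocks with independent parameters, and let the remaining coordinates be constant. This gives $R_n(\cb_p)\ge c/k^3\ge c/(\log n)^3$.

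\emph{The dimension term.} Let $m=\lceil p/2\rceil$, and now put $\theta^2=\min\{1,\log p/(2n+2)\}$. Let $X_1,\dots,X_m$ be independent uniform signs. For $j>m$, let $X_j=X_{\sigma_j}$ with probability $(1+\theta)/2$ and $X_j=-X_{\sigma_j}$ otherwise, independently. The parameters $\sigma_j$ are independent and uniform on $[m]$. Given $\sigma$, this distribution is a ferromagnetic forest, so it is $\mtp$.

Consider $n+1$ observations, and condition on the first $m$ columns $A$ of the data matrix. The other columns are then independent. Each has density $m^{-1}\sum_{l\le m}\prod_{i\le n+1}(1+\theta A_{il}y_i)$ with respect to the uniform law. The mean of the corresponding $\chi^2$ divergence is
\[
\frac{(1+\theta^2)^{n+1}-1}m\le\frac2{\sqrt p}.
\]
Since $\KL\le\chi^2$, the chain rule shows that the last entry of such a column has conditional entropy at least $\log2-2/\sqrt p$. By \eqref{eq-bayes},
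\[
R_n(\cb_p)\ge\frac{\lfloor p/2\rfloor}p\Big(\frac{\theta^2}2-\frac2{\sqrt p}\Big).
\]
This is at least $\theta^2/12$ when $\theta^2\ge8/\sqrt p$. Otherwise, since we may assume $p\ge64$, we have $\sqrt p\log p<16(n+1)$. Then $\log p/n\le C/(\log n)^3$, and the logarithmic term already gives the claim.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-assoc}}

\begin{proof}[Proof of Proposition~\ref{prop-assoc}]
We use the random monotone formulas of \citet{talagrand1996}. Let $m=\lfloor p/2\rfloor$ and $r=\lfloor\sqrt m\rfloor$. Draw $2^{r-2}$ independent uniform $r$-subsets $A_i$ of $[m]$. For $Z$ uniform on $\{0,1\}^m$, call $i$ \emph{active} if $Z$ equals one on $A_i$, and let $N$ be the number of active indices. Since $\E2^{|A_1\cap A_2|}\le(1+r/m)^r\le e$,
\[
\PP(N=1)\ge\E N-\E N(N-1)\ge\tfrac14-\tfrac e{16}>0.08 .
\]
Fix sets $A_i$ for which $\PP(N=1)>0.08$.

Let the parameters $\sigma_i\in\{0,1\}^{p-m}$ be independent and uniform. Put $X=(Z,\bigvee_{i\text{ active}}\sigma_i)$, where the empty maximum is zero. Given $\sigma$, this is a nondecreasing function of independent bits, so it is associated.

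For $p\ge C$ we have $n2^{-r}\le1/2$. So with probability at least $0.04$, a new observation has exactly one active index, and that index was never active in the data. On this event its last $p-m$ coordinates are uniform given $Z$ and the data. They are always determined by $Z$ and $\sigma$. By \eqref{eq-bayes}, $R_n(\mathcal A_p)\ge0.02\log2>1/100$.
\end{proof}

\end{document}
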